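\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\E{\mathbf{E}}
\def\eps{\varepsilon}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\im{\operatorname{Im}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[A uniform bound for $\mu$-invariants]{A Uniform Bound for the Iwasawa $\mu$-invariants of Elliptic Curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

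\begin{document}

\begin{abstract}
Greenberg conjectured that the cyclotomic $\mu$-invariant of an elliptic curve $E/\Q$ vanishes at every ordinary prime $p$ for which $E[p]$ is irreducible. For a fixed curve, this is known outside a finite set of primes. We prove a bound that is uniform in the curve and the prime: if $E$ has naive height $H$, then $p^{\mu}\ll_\eps p^{3/4+\eps}H^{1/12+\eps}$ at every such prime $p\ge 11$. Hence the conjecture holds for all but finitely many \emph{pairs} $(E,p)$ with $p\ge H^{1/3+\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

In a $\Z_p$-extension of a number field, the exponent of $p$ in the class number of the $n$-th layer is eventually of the form $\mu p^n+\lambda n+\nu$. Iwasawa, who found this formula, predicted that $\mu=0$ when the extension is cyclotomic. Ferrero and Washington \cite{FW} confirmed the prediction for abelian fields.

Mazur \cite{Ma72} built a parallel theory in which the Selmer group of an elliptic curve $E/\Q$ takes the place of the class group. Call a prime $p$ \emph{ordinary} if $E$ has good ordinary or multiplicative reduction at $p$. At such a prime, the Selmer group of $E$ over the cyclotomic $\Z_p$-extension has a $\mu$-invariant $\mu_p(E)$. It can be positive, but this is expected to happen only in the presence of a rational $p$-isogeny \cite[Conjecture 1.11]{Gr}.

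\begin{conj}[Greenberg]\label{conj}
If $p$ is an odd ordinary prime and $E[p]$ is irreducible, then $\mu_p(E)=0$.
\end{conj}

Chakravarthy \cite{Ch} showed that $\mu_p(E)\le1$ for all but finitely many $p$, and Geng and Zhai \cite{GZ} improved this to $\mu_p(E)=0$. Both theorems concern one curve at a time. They do not say how large an exceptional prime can be in terms of $E$, or how large $\mu$ can be at an exceptional prime. We answer both questions with one inequality. Put
\[ H(E)=\max(|c_4|^3,|c_6|^2), \]
where $c_4,c_6$ are the invariants of a global minimal model of $E$.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is an effectively computable constant $C(\eps)$ with the following property. If $E/\Q$ is any elliptic curve and $p\ge11$ is any ordinary prime with $E[p]$ irreducible, then
\[ p^{\mu_p(E)}\le C(\eps)\,p^{3/4+\eps}\,H(E)^{1/12+\eps}. \]
\end{thm}

\begin{cor}\label{cor}
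Let $\eps>0$ and let $r\ge0$ be an integer. There is an effectively computable $C(r,\eps)$ such that, for every $E/\Q$, we have $\mu_p(E)\le r$ at all ordinary primes
\[ p\ge C(r,\eps)\,H(E)^{\frac1{12r+3}+\eps}. \]
In particular, Conjecture~\ref{conj} holds for all but finitely many pairs $(E,p)$ with $p\ge H(E)^{1/3+\eps}$.
\end{cor}

Thus Chakravarthy's bound $\mu\le1$ sets in at $H^{1/15+\eps}$, and $\mu=0$ sets in at $H^{1/3+\eps}$. These ranges can contain bad primes, about which a theorem with finitely many exceptions per curve says nothing. For example, the curve $y^2+xy=x^3+p$ has multiplicative reduction at $p$ and height $(864p+1)^2$. Its $\mu$-invariant at $p$ therefore vanishes for all large $p$.

The method also applies at supersingular primes.

\begin{thm}\label{thm:ss}
For every $\eps>0$ there is a constant $C'(\eps)$ such that the following holds for every $E/\Q$ and every prime $p\ge C'(\eps)H(E)^{1/3+\eps}$. If $p$ is a good supersingular prime, both signed Selmer groups of $E$ have $\mu$-invariant zero. If $p$ is any prime of good or multiplicative reduction, Conjecture A of Coates and Sujatha \cite{CS} holds for $E/\Q$ at $p$.
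\end{thm}

We do not prove Conjecture~\ref{conj} in full. For primes below $H^{1/3}$ we obtain only an upper bound for $\mu$.

\subsection{Strategy}

Let $N$ be the conductor of $E$, and put $P=pN$. Certain differences $D$ of sums of modular symbols with denominator $q=p^n$ are multiples of $p^\mu$ times a period of $E$. We show that one of them satisfies $0<|D|\ll p^{3/4}P^\eps$. To do this we bound the mean square of $D$ from above, bound its correlation with an exponential sum from below, and apply H\"older's inequality. This plan, including the choice of $D$, is due to Geng and Zhai.

Two difficulties appear when $E$ varies. The first is that the period above involves the Manin constant. We remove it by combining a theorem of Honda with the unbounded denominators theorem (Section~\ref{sec:suff}).

The second is more serious. The mean square of $D$ involves the correlation between the modular symbols at $a/q$ and at $\eta a/q$, where $\eta$ is a root of unity in $\Z_p$. The sieve used in \cite{GZ} saves a small power of $\log q$ in this correlation. For our exponents we must save a power of $pN$ while keeping $\log q\le P^\eps$. In Sections~\ref{sec:proj} and~\ref{sec:mix} we save a power of $q$, uniformly in $p$ and $N$. To each $a$ we attach a matrix in $\GL_2(\Z_p)$ that records the relative position of two lattices. A large correlation would force these matrices to concentrate on a set of dimension $2$. Counting shows that their distribution has dimension at least $1$, and a projection theorem raises this bound in steps until it exceeds $2$.

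\subsection{Related Work}

The closest results are those of Chakravarthy \cite{Ch}, Geng and Zhai \cite{GZ}, and Pa\c{s}ol and \c{T}urca\c{s} \cite{PT}. For a fixed curve and all large $p$, Geng and Zhai also treat the signed Selmer groups and Conjecture A. Pa\c{s}ol and \c{T}urca\c{s} extend the method to a fixed newform of weight two, and bound the average of $\mu$ over its Galois conjugates by a constant less than $1$. When $E[p]$ is reducible, Greenberg predicted that $\mu=0$ for some isogenous curve; this is the main theorem of a preprint of Lin and Yin \cite{LY}.

The correlation problem of Section~\ref{sec:mix} is an instance of the unipotent mixing problem studied by Blomer and Michel \cite{BM}. The scheme of our proof (an initial dimension, an improvement by projections, and a final $L^2$ argument) comes from the work of Lindenstrauss, Mohammadi and Wang \cite{LMW} on effective versions of Ratner's theorem; see also \cite{Lin,LMY}. Combining a weak projection bound at one scale with a strong one at the next is an idea of B\'enard and He \cite{BH}. Since we need uniformity in both $p$ and $N$, we prove what we use from scratch.

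\section{Preliminaries}\label{sec:prelim}

From now on $p$ is an odd prime with $p^2\nmid N$, and $P=pN$. We write $\mu_{p-1}$ for the group of roots of unity in $\Z_p$, $d(m)$ for the divisor function, and $e(x)=e^{2\pi ix}$. Averages are denoted by $\E$. Since $N$ divides $(c_4^3-c_6^2)/1728$, we have $N\le H(E)$.

\subsection*{The algebraic side}

Let $\Lambda=\Z_p[[T]]$ be the Iwasawa algebra of the cyclotomic $\Z_p$-extension of $\Q$, and let $X$ be the Pontryagin dual of the $p$-primary Selmer group of $E$ over that extension. If $p$ is ordinary, $X$ is a torsion $\Lambda$-module \cite{Ka}. By definition, $p^{\mu_p(E)}$ is the largest power of $p$ dividing its characteristic ideal.

\subsection*{The analytic side}

Let $f=\sum a_me(mz)$ be the newform of $E$, so that $|a_m|\le d(m)\sqrt m$. Put
\[ F(z)=2\pi i\int_{i\infty}^zf(w)\,dw=\sum_{m\ge1}\frac{a_m}{m}e(mz). \]
The integral also defines $F$ at rational points. For $a\in\Z_p$ we read $a/p^n$ in $\Q_p/\Z_p\subset\R/\Z$. For $a\in\Z_p^\times$ set
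\[ S_n(a)=\sum_{\eta\in\mu_{p-1}}F(\eta a/p^n). \]
This is a real number, because $F(-r)=\overline{F(r)}$.

Let $p$ be ordinary and let $\Omega_E$ be the real N\'eron period. The $p$-adic $L$-function $\mathcal L_p(E,T)\in\Lambda\otimes\Q_p$ is the measure on $\Z_p^\times/\mu_{p-1}$ that gives the image of $a+p^n\Z_p$ the mass
\begin{equation}\label{eq:mtt}
\Omega_E^{-1}\bigl(\alpha_p^{-n}S_n(a)-\alpha_p^{-n-1}S_{n-1}(a)\bigr);
\end{equation}
see \cite[Chapter I, \S10]{MTT}. Here $\alpha_p$ is the unit root of $x^2-a_px+p$ if $p\nmid N$. If $p\mid N$, then $\alpha_p=a_p$ and the second term is omitted. The analytic invariant $\mu^{\rm an}_p(E)$ is the least valuation of these masses.

Let $\cF$ be the usual fundamental domain for $\SL_2(\Z)$, and let $B(z)$ be the hyperbolic disc of radius $1$ about $z$. For holomorphic $\varphi$, the mean value inequality gives
\begin{equation}\label{eq:mean}
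(\im z)^2|\varphi(z)|^2\ll\int_{B(z)}|\varphi|^2\,dx\,dy .
\end{equation}
We shall also use the bounds
\begin{equation}\label{eq:norms}
\|f\|^2:=\int_{Y_0(N)}|f|^2\,dx\,dy\ll_\eps N^{1+\eps},\qquad \sup_z\,(\im z)|f(z)|\ll N^2 .
\end{equation}
The first is a standard consequence of Rankin--Selberg theory (see \cite{MM}). For the second, \eqref{eq:mean} shows that $f|\sigma\ll\|f\|$ on the line $\im z=\sqrt3/2$, for every $\sigma\in\SL_2(\Z)$. Now apply the Schwarz lemma to $f|\sigma$ in the variable $e(z/N)$.

\subsection*{The main conjecture}

Only one divisibility is needed.

\begin{prop}\label{prop:kato}
If $p\ge11$ is ordinary and $E[p]$ is irreducible, then $\mu_p(E)\le\mu_p^{\rm an}(E)$.
\end{prop}

\begin{proof}
If $E$ has CM, this follows from Rubin's theorem \cite[Theorem 12.3]{Ru}, after an isogeny of degree at most $3$ to a curve with CM by a maximal order.

Suppose that $E$ has no CM. The image of inertia at $p$ in $\GL_2(\F_p)$ contains a conjugate of $\mat{*}{0}{0}{1}$. By \cite[Propositions 14 and 17]{Se}, the mod $p$ representation is either surjective or has image in the normalizer of a split Cartan subgroup. The second case does not occur for $p\ge11$, by \cite{BPR} and \cite{BDMTV}. When the representation is surjective, Kato's theorem says that the characteristic ideal of $X$ divides $\mathcal L_p(E,T)$ in $\Lambda$. See \cite[Theorem 17.4]{Ka}, and see \cite[\S7]{SW} for the statement including multiplicative reduction.
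\end{proof}

\section{A sufficient condition for bounding $\mu$}\label{sec:suff}

\begin{dfn}
Let $n\ge2$ and $q=p^n$. A \emph{difference of level $q$} is a number
\[ D=S_n(a)-S_n(a'),\qquad a,a'\in\Z_p^\times,\quad a\equiv a'\pmod{q/p}. \]
\end{dfn}

A single small nonzero difference is enough to bound $\mu$.

\begin{prop}\label{prop:suff}
If $p$ is ordinary and $D$ is a nonzero difference of some level, then
\[ p^{\mu_p^{\rm an}(E)}\ll H(E)^{1/12}|D|, \]
with an absolute implied constant.
\end{prop}

Let $\Pi_E$ be the period lattice of a N\'eron differential on $E$. The next lemma is the lattice form of Stevens's conjecture \cite{St} on parametrizations by $X_1(N)$. It follows quickly from two known theorems, and we claim no priority for the deduction. The two theorems are these.
\begin{itemize}
\item (Honda \cite[Theorem 9]{Ho}.) If $\exp_E$ is the exponential of the formal group of a global minimal model of $E$, then $\exp_E(\sum a_mT^m/m)\in T+T^2\Z[[T]]$.
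\item (Calegari--Dimitrov--Tang \cite{CDT}.) A holomorphic modular form of integral weight on a finite index subgroup of $\SL_2(\Z)$, with integer Fourier coefficients at $\infty$, is a modular form on a congruence subgroup.
\end{itemize}

\begin{lem}\label{lem:periods}
For every $\gamma\in\Gamma_1(N)$ we have $F(\gamma z)-F(z)\in\Pi_E$.
\end{lem}

\begin{proof}
The map $\gamma\mapsto F(\gamma z)-F(z)$ is a homomorphism $\Gamma_0(N)\to\C$ that does not depend on $z$. It kills $-1$ and all parabolic elements. By modularity, its image is commensurable with $\Pi_E$. So the preimage $\Gamma'$ of $\Pi_E$ has finite index.

Let $x(z),y(z)$ be the coordinates, on the minimal model, of the point $F(z)\in\C/\Pi_E=E(\C)$. These are meromorphic modular functions for $\Gamma'$. Near $\infty$ we have $-x/y=\exp_E(F)$, so Honda's theorem shows that $x$ and $y$ are Laurent series in $e(z)$ with integer coefficients. They are algebraic over $\C(j)$ and have rational coefficients, so they are algebraic over $\Q(j)$. After multiplication by a nonzero element of $\Z[j]$ they become integral over $\Z[j]$, and hence holomorphic on the upper half plane. After a further multiplication by a power of the discriminant form, the theorem of \cite{CDT} applies to them. Thus $x$ and $y$ are invariant under a congruence subgroup, which means that $\Gamma'$ is a congruence subgroup.

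The group $\Gamma'$ contains $-1$ and all $\SL_2(\Z)$-conjugates of $\mat1N01$. By Wohlfahrt's theorem \cite{Wo} it contains $\Gamma(N)$. It also contains $\mat1101$, so it contains $\Gamma_1(N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
The cusps $\eta a/q$ and $\eta a'/q$ have the same denominator, and their numerators agree modulo $\gcd(q,N)$, which is $1$ or $p$. They are therefore $\Gamma_1(N)$-equivalent. By Lemma~\ref{lem:periods}, $D$ lies in $\Pi_E\cap\R=\omega\Z$, where $\omega$ is $\Omega_E$ or $\Omega_E/2$. The masses \eqref{eq:mtt} at $a$ and $a'$ differ by $\alpha_p^{-n}D/\Omega_E$. Hence $p^{\mu^{\rm an}_p(E)}\le|D|/\omega$.

Write $\Pi_E=\omega_1(\Z+\Z\tau)$ with $\tau\in\cF$, so that $\omega\ge|\omega_1|$. Then $|c_4|=|2\pi/\omega_1|^4|E_4(\tau)|$ and $|c_6|=|2\pi/\omega_1|^6|E_6(\tau)|$. The Eisenstein series $E_4$ and $E_6$ have no common zero and tend to $1$ at $\infty$. So $H(E)\gg|\omega_1|^{-12}\ge\omega^{-12}$.
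\end{proof}

It remains to produce a small nonzero difference. This is done by the following theorem, whose proof occupies the next four sections.

\begin{thm}\label{thm:small}
For every $\eps>0$ there is a constant $A$ with the following property. Let $E/\Q$ have conductor $N$, let $p$ be an odd prime with $p^2\nmid N$, and let $q$ be a power of $p$ with $P^A\le q\le P^{A+2}$. Then some difference $D$ of level $q$ satisfies
\[ 0<|D|\ll_\eps p^{3/4}P^\eps. \]
Both $A$ and the implied constant are effectively computable.
\end{thm}

\section{Projections}\label{sec:proj}

In this section all implied constants are absolute. Let $K_i$ be the kernel of $\SL_2(\Z_p)\to\SL_2(\Z/p^i)$. An \emph{$i$-cell} is a coset $wK_i$ with $w\in\GL_2(\Z_p)$. Put
\[ h_i(b)=\begin{pmatrix}1&b\\0&p^i\end{pmatrix}. \]
Fix $t\ge1$ and $Q=p^t$, and let $b$ range over $\{0,\dots,Q-1\}$. Define
\[ U_b=h_t(b)^{-1}K_{3t}\,h_t(b),\qquad\text{so that}\quad K_{4t}\subset U_b\subset K_{2t}. \]
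A \emph{$b$-plank} is a coset $wU_b$. Planks have the same volume as $3t$-cells. We show that for a measure of dimension $\alpha$, a typical plank has much smaller mass than the bound $Q^{-3\alpha}$ that holds for such cells.

\begin{prop}\label{prop:plank}
Let $1\le\alpha\le2$, $Z\ge1$ and $Q^{-1}\le\beta\le1$. Let $\nu$ be a measure of mass at most $1$ on a coset of $\SL_2(\Z_p)$ in $\GL_2(\Z_p)$. Suppose that every $i$-cell with $2t\le i\le4t$ has mass at most $Zp^{-\alpha i}$. For each $b$, let $\cE_b$ be a union of at most $L$ $b$-planks. Then
\[ \E_b\,\nu(\cE_b)\ll(\log Q)^2\bigl(\beta+\beta^{-12}ZLQ^{-3\alpha-1/15}\bigr). \]
\end{prop}

The proof rests on two lemmas about the group $\cV$ of polynomials of degree at most $2$ over $\Z/Q$. Both use the fact that a random $x\in\Z/Q$ satisfies $\gcd(x,Q)\ge G$ with probability at most $1/G$.

\begin{lem}\label{lem:tube}
Let $\cX\subset\cV$, and let $\cX_b\subset\cX$ be subsets with $\E_b|\cX_b|\ge\beta|\cX|$. Suppose that for each $b$ the map $V\mapsto(V(b),V'(b))$ takes at most $L$ values on $\cX_b$. Then $L\gg\beta^8|\cX|^{2/3}$.
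\end{lem}

\begin{proof}
By H\"older's inequality, $\cX_{b_1}\cap\cX_{b_2}\cap\cX_{b_3}$ has at least $\beta^3|\cX|$ elements on average. The triples with $\gcd(b_i-b_j,Q)\ge6\beta^{-3}$ for some $i\ne j$ have proportion at most $\beta^3/2$. So for one of the remaining triples, the intersection $\cX'$ has at least $\beta^3|\cX|/2$ elements.

For $V=v_0+v_1T+v_2T^2$ put
\[ \ell_{ij}(V)=v_0+\tfrac12v_1(b_i+b_j)+v_2b_ib_j=V(b_i)+\tfrac12(b_j-b_i)V'(b_i). \]
The linear map $(\ell_{12},\ell_{13},\ell_{23})$ has determinant $\pm\frac12\prod_{i<j}(b_i-b_j)$, so its kernel has $O(\beta^{-9})$ elements. The image of $\cX'$ therefore has $\gg\beta^{12}|\cX|$ elements. Any two of the three coordinates are determined by one of the pairs $(V(b_i),V'(b_i))$. By the Loomis--Whitney inequality, the image has at most $L^{3/2}$ elements.
\end{proof}

\begin{lem}\label{lem:slab}
Let $1\le\alpha\le2$. Let $\nu$ be a measure on $\cV$ of mass $u>0$, giving mass at most $p^{-\alpha i}$ to each class modulo $p^i$, for $0\le i\le t$. Let $Y_b\subset\Z/Q$ be sets with $|Y_b|\le L$ and
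\[ \E_b\,\nu\{V:V(b)\in Y_b\}\ge\beta u. \]
Then $L\gg\beta^4u^{2/3}Q^{\alpha/3+1/15}/\log Q$.
\end{lem}

\begin{proof}
Note that $u\le1$. We prove two lower bounds for $L$.

\emph{First bound.} By Parseval's identity,
\[ \sum_y\nu\{V(b)=y\}^2=Q^{-1}\sum_{k\bmod Q}|\hat\nu(k,kb,kb^2)|^2. \]
Consider the $k$ of additive order $p^i$. As $k$ and $b\bmod p^i$ vary, the frequencies $(k,kb,kb^2)$ are distinct characters of $\cV/p^i\cV$. By Parseval's identity on that group, they contribute at most
\[ Q^{-1}p^{-i}\cdot p^{3i}\cdot p^{-\alpha i}u\le uQ^{1-\alpha} \]
to the average over $b$. The Cauchy--Schwarz inequality now gives $(\beta u)^2\le L(t+1)uQ^{1-\alpha}$, that is,
\begin{equation}\label{eq:first}
L\gg\beta^2uQ^{\alpha-1}/\log Q .
\end{equation}

\emph{Second bound.} Keep only those $V$ for which $V(b)\in Y_b$ for a proportion at least $\beta/2$ of all $b$. This lowers the average in the hypothesis by at most $\beta u/2$. So there are $b_0$ and $y_0$ such that the remaining $V$ with $V(b_0)=y_0$ have mass $s\ge\beta u/(2L)$. Let $\nu_0$ be the restriction of $\nu$ to these $V$.

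Call $b$ \emph{far} if $\gcd(b-b_0,Q)<4/\beta$. Every $V$ in the support of $\nu_0$ has $V(b)\in Y_b$ for a set of far $b$ of proportion at least $\beta/4$. By Cauchy--Schwarz,
\[ (\beta s/4)^2\le L\iint\Pr\nolimits_b\bigl(b\text{ is far and }V(b)=W(b)\bigr)\,d\nu_0(V)\,d\nu_0(W). \]
Let $i\le t$ be maximal with $V\equiv W\pmod{p^i}$. Then $V-W=p^i(T-b_0)\ell(T)$, where $\ell$ has degree at most $1$ and is nonzero modulo $p$. The probability in the integral is therefore at most $4p^i/(\beta Q)$. For fixed $V$ and $i$, the mass of such $W$ is at most $\min(s,p^{-\alpha i})\le s^{1-1/\alpha}p^{-i}$. It follows that $L\gg\beta^3Qs^{1/\alpha}/\log Q$. Inserting the lower bound for $s$, and using $u^{1/(1+\alpha)}\ge u^{1/2}$, we get
\begin{equation}\label{eq:second}
L\gg\beta^4u^{1/2}Q^{\alpha/(1+\alpha)}/\log Q .
\end{equation}

If $\alpha\le3/2$, then $\frac{\alpha}{1+\alpha}\ge\frac\alpha3+\frac1{10}$, and \eqref{eq:second} suffices. If $\alpha\ge3/2$, take the geometric mean of \eqref{eq:first} and \eqref{eq:second} with weights $\frac13$ and $\frac23$. The exponent of $u$ becomes $\frac23$, and that of $Q$ becomes $\frac\alpha3+\frac{\alpha-1}{3(\alpha+1)}\ge\frac\alpha3+\frac1{15}$.
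\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plank}]
To a matrix $X=\mat{x}{y}{z}{-x}$ attach the polynomial $V=y-2xT-zT^2$. Then
\[ h_t(b)Xh_t(b)^{-1}=\begin{pmatrix}-V'(b)/2&V(b)/Q\\Qz&V'(b)/2\end{pmatrix}. \]
Identify $K_{2t}/K_{4t}$ with $\mathfrak{sl}_2(\Z/Q^2)$ by $1+Q^2X\mapsto X$. The subgroup $U_b$ is then cut out by $V(b)\equiv0\pmod{Q^2}$ and $V'(b)\equiv0\pmod Q$. Call a coset of $K_{3t}U_b$ a \emph{$b$-tube}. After choosing a base point in each cell, we have two descriptions.
\begin{itemize}
\item[(a)] The $3t$-cells in a $2t$-cell form a copy of $\cV$. The $b$-tubes are the fibres of $V\mapsto(V(b),V'(b))$.
\item[(b)] The $4t$-cells in a $3t$-cell form a copy of $\cV$. The $(3t+i)$-cells are the classes modulo $p^i$. A $b$-plank meeting the $3t$-cell meets it in a fibre of $V\mapsto V(b)$.
\end{itemize}

There are at most $Q^9$ $3t$-cells, so those of mass less than $Q^{-10}$ contribute at most $\beta$. Sort the others into $O(\log Q)$ dyadic classes. Fix one class, consisting of the cells with mass in $[m_0,2m_0)$, and restrict $\nu$ to these \emph{chosen} cells. Put
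\[ u=m_0Q^{3\alpha}/Z,\qquad L_1=C^{-1}\beta^4u^{2/3}Q^{\alpha/3+1/15}/\log Q,\qquad L_2=C\beta^{-8}(Q^\alpha/u)^{1/3}, \]
where $C$ is a large absolute constant. Call a $b$-tube \emph{rich} if it contains more than $L_1$ planks of $\cE_b$. Call it \emph{crowded} if it contains more than $L_2$ chosen cells.

In each chosen cell, apply Lemma~\ref{lem:slab} to the measure $Q^{3\alpha}\nu/Z$, using (b). It shows that the planks lying in tubes that are not rich contribute at most $\beta$ to $\E_b\,\nu(\cE_b)$.

The set $\cX$ of chosen cells in a given $2t$-cell has at most $ZQ^{-2\alpha}/m_0=Q^\alpha/u$ elements. So for each $b$, that $2t$-cell contains at most $C^{-1}\beta^8|\cX|^{2/3}$ crowded tubes. By Lemma~\ref{lem:tube} and (a), the crowded tubes contribute at most $2\beta$ in total.

Finally, there are at most $L/L_1$ rich tubes for each $b$. Those that are not crowded have total mass at most
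\[ \frac{L}{L_1}\cdot L_2\cdot2m_0\ll\beta^{-12}ZLQ^{-3\alpha-1/15}\log Q. \]
Summing over the dyadic classes completes the proof.
\end{proof}

\section{A mixing estimate}\label{sec:mix}

Fix $0<\kappa\le1/10$. Let $q=p^n$, and let $a$ be uniformly distributed in $\Z_p^\times$.

\begin{dfn}
A unit $\eta\in\Z_p^\times$ is \emph{generic} if the congruence $y\equiv\eta x\pmod{p^{\lceil n/2\rceil}}$ has no integer solution with $0<\max(|x|,|y|)\le q^\kappa$.
\end{dfn}

Our aim in this section is the following bound.

\begin{prop}\label{prop:mix}
There are constants $c>0$ and $n_0$, depending only on $\kappa$, with the following property. Let $n\ge n_0$, let $\eta$ be generic, and let $q^{-1/10}\le Y\le q^{1/10}$. Let $\varphi$ be a cusp form of weight two on $\Gamma_0(M)$, where $p\mid M$ and $M\le q^c$. Assume that the Fourier coefficients of $\varphi$ with index divisible by $p$ vanish. Then $g(z)=(\im z)\varphi(z)$ satisfies
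\[ \left|\E_a\,g\Bigl(\frac{a+iY}q\Bigr)\overline{g\Bigl(\frac{\eta a+iY}q\Bigr)}\right|\le q^{-c}\sup|g|^2 . \]
\end{prop}

In this section $n$ is large. We write $X_1\lesssim X_2$ if, for every $\eps>0$, we have $X_1\le q^\eps X_2$ once $n$ is large in terms of $\eps$ and $\kappa$ alone. For example, $p\lesssim1$ and $\log q\lesssim1$, and $d(k)\lesssim1$ for $k\le4q$.

Let $\eta$ be generic, $r\ge n/2$ and $X\ge q^\kappa$. The lattice $y\equiv\eta x\pmod{p^r}$ has covolume $p^r$ and no nonzero vector of length at most $q^\kappa$. The usual count of lattice points gives, for every $v\in\Z_p$,
\begin{equation}\label{eq:lattice}
\#\{(x,y)\in\Z^2:|x|,|y|\le X,\ y-\eta x\equiv v\ (\mathrm{mod}\ p^r)\}\ll Xq^{-\kappa}+X^2p^{-r}.
\end{equation}

\subsection{Relative position}

Put $\tau=iY$ and $d_\eta=\mat\eta001$, and let $n/2\le m\le n$. For an integer $a$ prime to $p$, the coset $\SL_2(\Z)h_m(a)$ depends only on $a\bmod p^m$. Choose in each such coset a matrix $A_m(a)$ with $A_m(a)\tau\in\cF$. This defines $A_m(a)$ for all $a\in\Z_p^\times$. Set
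\[ w_m(a)=A_m(\eta a)\,d_\eta\,A_m(a)^{-1}. \]
The identity
\begin{equation}\label{eq:conj}
h_m(a')\,d_\eta\,h_m(a)^{-1}=\begin{pmatrix}1&(a'-\eta a)/p^m\\0&1\end{pmatrix}d_\eta
\end{equation}
shows that $w_m(a)\in d_\eta\SL_2(\Z_p)$. Let $\nu_m$ be the distribution of $w_m(a)$.

Let $(r,s)$ be the bottom row of $A_m(a)$. Then
\[ s\equiv ra\pmod{p^m},\qquad \im A_m(a)\tau=\frac{p^mY}{r^2Y^2+s^2}\ge\frac{\sqrt3}2 . \]
Hence
\begin{equation}\label{eq:row}
|r|\le2(p^m/Y)^{1/2},\qquad|s|\le2(p^mY)^{1/2},\qquad|rs|\le p^m/\im A_m(a)\tau .
\end{equation}
In particular $|r|,|s|<p^m$. So $r$ and $s$ are both nonzero and have the same valuation $i<m$, and they determine $a$ modulo $p^{m-i}$.

For $R\ge1$, call $a$ \emph{$R$-good at time $m$} if $p^i\im A_m(a)\tau\le R$. In that case $p^i\le2R$, and $A_m(a)\tau$ lies in $\cF_R=\{z\in\cF:\im z\le R\}$.

\begin{lem}\label{lem:good}
The probability that $a$ is not $R$-good at time $m$ is $\lesssim1/R$.
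\end{lem}

\begin{proof}
Fix $i$. By \eqref{eq:row}, the nonzero integers $r/p^i$ and $s/p^i$ have product at most $p^{m-i}/R$ in absolute value. There are $\lesssim p^{m-i}/R$ such pairs, and each occurs with probability at most $2p^{i-m}$. Now sum over $i$.
\end{proof}

\subsection{The dimension of $\nu_m$}

Let $\mathcal D(\alpha)$ denote the following statement.
\begin{quote}
There are $c,\theta\in(0,\kappa]$, depending only on $\alpha$ and $\kappa$, such that for $0\le j\le\theta n$ and $(1-\theta)n\le m\le n$, every union of at most $p^{\alpha j}$ $j$-cells has $\nu_m$-mass $\lesssim p^{-cj}$.
\end{quote}
Put $\delta=1/200$.

\begin{lem}\label{lem:start}
The statement $\mathcal D(1-\delta)$ holds.
\end{lem}

\begin{proof}
Let $j\le\kappa n$, and let $(r,s)$ and $(r',s')$ be the bottom rows of $A_m(a)$ and $A_m(\eta a)$. The lower left entry of $w_m(a)$ is $(\eta r's-s'r)/p^m$. So the $j$-cell of $w_m(a)$ determines $y-\eta x$ modulo $p^{m+j}$, where $x=r's$ and $y=s'r$. These are nonzero integers of size at most $4p^m$. By \eqref{eq:lattice}, a given cell allows $O(p^{m-j})$ pairs $(x,y)$. By the divisor bound, it allows $\lesssim p^{m-j}$ pairs $(r,s)$.

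Hence the probability that $a$ is $R$-good at time $m$ and $w_m(a)$ lies in a given $j$-cell is $\lesssim Rp^{-j}$. Take $R=p^{\delta j/2}$ and apply Lemma~\ref{lem:good}.
\end{proof}

\begin{lem}\label{lem:step}
If $1\le\alpha\le2$, then $\mathcal D(\alpha-\delta)$ implies $\mathcal D(\alpha+\delta)$.
\end{lem}

\begin{proof}
Let $c,\theta$ be the constants in $\mathcal D(\alpha-\delta)$. Take $j\le\theta n/2$ and $(1-\theta/2)n\le m\le n$. Since $p\lesssim1$, we may assume that $t=\lfloor j/3\rfloor\ge1$. Put $Q=p^t$ and $R=Q^{1/2000}$. A union of at most $p^{(\alpha+\delta)j}$ $j$-cells lies in a union $\mathcal B$ of $\lesssim Q^{3\alpha+3\delta}$ $3t$-cells. It suffices to bound $\nu_m(\mathcal B)$.

By Lemma~\ref{lem:good}, at a cost $\lesssim1/R$ we may assume that $a$ and $\eta a$ are $R$-good at times $m-t$ and $m$. Write
\[ A_m(a)=BA_{m-t}(a),\qquad A_m(\eta a)=B'A_{m-t}(\eta a),\qquad\text{so that}\quad w_{m-t}=B'^{-1}w_mB . \]
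We have $h_t(b)h_{m-t}(a)=h_m(a+bp^{m-t})$. So $B$ and $B'$ are primitive integer matrices of determinant $Q$. Moreover, given $a\bmod p^{m-t}$, the coset $\mathfrak c=\SL_2(\Z)B$ is uniformly distributed over $Q$ distinct values.

Each of $B,B'$ maps some point of $\cF_R$ into $\cF_R$, so its entries are $O(RQ^{1/2})$. Two such matrices in the same left or right $\SL_2(\Z)$-coset differ by an integer matrix with entries $O(R^2)$. So each coset contains $O(R^8)$ of them. Next, $B'\Z_p^2=w_mB\Z_p^2$, and this lattice depends only on $B$ and on $w_m\bmod Q$. It determines the coset $B'\SL_2(\Z)$. Altogether, $\mathfrak c$ and the $3t$-cell of $w_m$ leave $O(R^{16})$ possibilities for $(B,B')$.

Consequently, if $w_m\in\mathcal B$, then $w_{m-t}$ lies in a set $\cE_{\mathfrak c}$ which depends only on $\mathfrak c$ and is a union of
\[ L\lesssim R^{16}Q^{3\alpha+3\delta} \]
cosets of $B^{-1}K_{3t}B$. Therefore
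\begin{equation}\label{eq:walk}
\nu_m(\mathcal B)\lesssim\frac1R+\frac1Q\sum_{\mathfrak c}\nu_{m-t}(\cE_{\mathfrak c}).
\end{equation}
Every $\mathfrak c$ contains $h_t(b)$ or $h_t(b)\sigma_0$ for some $0\le b<Q$, where $\sigma_0=\mat0{-1}10$. In the first case $\cE_{\mathfrak c}$ is a union of $b$-planks. In the second case it becomes one after right translation by $\sigma_0^{-1}$, which carries cells to cells.

Remove from $\nu_{m-t}$ all $i$-cells of mass greater than $p^{-(\alpha-\delta)i}$, for $2t\le i\le4t$. By $\mathcal D(\alpha-\delta)$, the removed mass is $\lesssim Q^{-2c}$. Proposition~\ref{prop:plank} applies to what remains, with $Z=Q^{4\delta}$ and $\beta=1/R$. So \eqref{eq:walk} gives
\[ \nu_m(\mathcal B)\lesssim R^{-1}+Q^{-2c}+R^{28}Q^{7\delta-1/15}. \]
The last term is at most $1/R$, because $\frac{29}{2000}+\frac7{200}<\frac1{15}$. Since $p^{j/3}\lesssim Q$, this proves $\mathcal D(\alpha+\delta)$.
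\end{proof}

Starting from Lemma~\ref{lem:start} and applying Lemma~\ref{lem:step} with $\alpha=1,1+2\delta,\dots,2$, we conclude that $\mathcal D(2+\delta)$ holds.

\subsection{From dimension to cancellation}

\begin{proof}[Proof of Proposition~\ref{prop:mix}]
Assume that $\sup|g|=1$. Let $c_1,\theta$ be the constants in $\mathcal D(2+\delta)$. Put $j=\lfloor\theta n\rfloor$, $J=p^j$, $m=n-j$ and $R=J^{\delta/20}$. Taking $c$ small, we may assume that $M\le R$. For $b\bmod J$, put $\varphi_b=\varphi|h_j(b)$, so that $\varphi_b(z)=J^{-1}\varphi((z+b)/J)$. Define
\[ \Psi(z,z')=\frac1J\sum_{b\bmod J}g\Bigl(\frac{z+b}J\Bigr)\overline{g\Bigl(\frac{z'+\eta b}J\Bigr)}
=\frac{\im z\,\im z'}{J}\sum_{b\bmod J}\varphi_b(z)\overline{\varphi_{\eta b}(z')} . \]
Let $a$ be an integer prime to $p$, and let $a'$ be an integer with $a'\equiv\eta a\pmod q$. The average in the proposition, taken only over $a+p^m\Z_p$, equals $\Psi(h_m(a)\tau,h_m(a')\tau)$.

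\emph{Symmetry.} For $\gamma=(\gamma_{kl})\in\Gamma(M)$ put $b^\gamma=(\gamma_{12}+b\gamma_{22})/(\gamma_{11}+b\gamma_{21})\bmod J$. This is a permutation of $\Z/J$. A matrix multiplication shows that $h_j(b)\gamma h_j(b^\gamma)^{-1}\in\Gamma_0(M)$, so $\varphi_b|\gamma=\varphi_{b^\gamma}$. In particular each $\varphi_b$ is a cusp form on $\Gamma(MJ)$. Choose $\gamma'\in\Gamma(M)$ with $\gamma'\equiv d_\eta\gamma d_\eta^{-1}\pmod J$. Then $(\eta b)^{\gamma'}=\eta b^\gamma$, and therefore
\begin{equation}\label{eq:sym}
|\Psi(\gamma z,\gamma'z')|=|\Psi(z,z')| .
\end{equation}

\emph{Mean square.} Here we define Petersson norms using the probability measure on $Y(MJ)$. Put $\psi_\xi=J^{-1}\sum_be(-\xi b/J)\varphi_b$ for $\xi\bmod J$. Then
\[ \Psi(z,z')=\im z\,\im z'\sum_\xi\psi_{\eta\xi}(z)\overline{\psi_\xi(z')} . \]
The $\psi_\xi$ are orthogonal, since $\psi_\xi(z+1)=e(\xi/J)\psi_\xi(z)$. So $\sum\|\psi_\xi\|^2=\|\varphi_0\|^2\le1$. By the assumption on $\varphi$, we have $\psi_\xi=0$ when $p\mid\xi$. Acting by those $\gamma\in\Gamma(M)$ that are diagonal modulo $J$, we see that $\|\psi_{u^2\xi}\|=\|\psi_\xi\|$ for all $u\in1+M\Z_p$. For a unit $\xi$, the elements $u^2\xi$ fill at least $J/M$ classes modulo $J$. Hence $\|\psi_\xi\|^2\le M/J$ for all $\xi$. The mean of $|\Psi|^2$ over $Y(MJ)^2$ is therefore
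\[ \sum_\xi\|\psi_{\eta\xi}\|^2\|\psi_\xi\|^2\le M/J . \]

\emph{Conclusion.} For $\sigma,\sigma'\in\SL_2(\Z)$ put
\[ \Psi^*(\sigma,\sigma')=\sup_{z,z'\in\cF_R}|\Psi(\sigma^{-1}z,\sigma'^{-1}z')| . \]
This depends only on $\sigma,\sigma'$ modulo $MJ$. The $1$-neighbourhood of $\cF_R$ is covered by $O(R)$ translates of $\cF$. So by \eqref{eq:mean}, applied in each variable, the mean of $(\Psi^*)^2$ over $\SL_2(\Z/MJ)^2$ is $O(R^2M/J)$. Call a pair \emph{bad} if $\Psi^*>1/R$. There are $O(R^4M^7J^5)$ bad pairs modulo $MJ$.

By \eqref{eq:sym}, if $(\sigma,\sigma')$ is bad then so is $(\sigma\gamma^{-1},\sigma'\gamma'^{-1})$. These two pairs give the same matrix $\sigma'd_\eta\sigma^{-1}$ modulo $J$. Since $[\Gamma(M):\Gamma(MJ)]=J^3$, the matrices $\sigma'd_\eta\sigma^{-1}$ coming from bad pairs lie in $O(R^4M^7J^2)$ $j$-cells. For large $n$ this number is at most $J^{2+\delta}$. By $\mathcal D(2+\delta)$, these cells have $\nu_m$-mass $\lesssim J^{-c_1}$.

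Now write $A_m(a)=\sigma h_m(a)$ and $A_m(\eta a)=\sigma'h_m(a')$. By \eqref{eq:conj} we have $w_m(a)\equiv\sigma'd_\eta\sigma^{-1}\pmod J$. Suppose that $w_m(a)$ avoids the cells above, and that $a$ and $\eta a$ are $R$-good at time $m$. Then $|\Psi(h_m(a)\tau,h_m(a')\tau)|\le1/R$. In all cases $|\Psi|\le1$. By Lemma~\ref{lem:good}, the average in the proposition is $\lesssim R^{-1}+J^{-c_1}$. Since $q^\theta\lesssim J$, the proposition follows.
\end{proof}

\section{Two moments}\label{sec:moments}

Let $a\in\Z_p^\times$ be uniform, let $a'$ be uniform in $a+(q/p)\Z_p$, and put $D=S_n(a)-S_n(a')$. We estimate two averages of this random difference.

\begin{prop}\label{prop:moments}
Let $\eps>0$, let $A$ be a sufficiently large constant depending on $\eps$, and suppose that $P^A\le q\le P^{A+2}$. Then:
\begin{enumerate}
\item $\E\,D^2\ll_\eps pP^{4\eps}$;
\item there is $v\in\Z_p^\times$ such that $|\E\,D\,e(-va/q)|\gg_\eps P^{-3\eps}$.
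\end{enumerate}
\end{prop}

Put $s=\lceil1/\eps\rceil$, and define genericity using $\kappa=1/(10s)$. Note that $n\ge A$. Since $q\le P^{A+2}$, any quantity that is $O_{\eps'}(q^{\eps'})$ for all $\eps'>0$ is $O_\eps(P^\eps)$.

We begin with two lemmas. The first uses a result of Bourgain, Konyagin and Shparlinski \cite{BKS}: if $\mathcal R$ is a set of positive rationals with numerators and denominators at most $q$, then its $s$-fold product set has $\gg_{s,\eps'}q^{-\eps'}|\mathcal R|^s$ elements, for every $\eps'>0$. A count of the same kind appears in \cite[Lemma 3.1]{GZ}.

\begin{lem}\label{lem:nongeneric}
The number of $\eta\in\mu_{p-1}$ that are not generic is $O_\eps(P^{2\eps})$.
\end{lem}

\begin{proof}
For such an $\eta$ there is a rational number $y/x$ of height at most $q^\kappa$ with $|y/x-\eta|_p\le q^{\kappa-1/2}\le q^{-1/3}$. Let $\mathcal R$ be the set of absolute values of these rationals. The number to be bounded is at most $2|\mathcal R|$.

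Every product of $s$ elements of $\mathcal R$ has height at most $q^{1/10}$, and lies within $p$-adic distance $q^{-1/3}$ of $\mu_{p-1}$. Two distinct rationals of that height are at distance at least $q^{-1/5}/2$. So there are at most $p-1$ such products. Hence $|\mathcal R|\ll_\eps p^{1/s}P^\eps$.
\end{proof}

Let $N'$ be the prime-to-$p$ part of $N$, and put $y_0=1/(q\sqrt{N'})$ and $G(z)=(\im z)^2|f(z)|^2$.

\begin{lem}\label{lem:diag}
For all $y\ge y_0$ we have $q^{-1}\sum_{a\bmod q}G(a/q+iy)\ll_\eps P^\eps$.
\end{lem}

\begin{proof}
Suppose first that $y\ge1/q$. By Parseval and Cauchy--Schwarz, the left side is at most
\[ y^2\sum_{r\bmod q}\Bigl(\sum_{m\equiv r}|a_m|e^{-2\pi my}\Bigr)^2\ll y^2\sum_m m\,d(m)^2e^{-2\pi my}\ll_\eps P^\eps . \]

Now let $y_0\le y\le1/q$, and put $\tau=iqy$ and $k=q/p$. The function $G(z/p)$ is invariant under $\Gamma_0(N')\cap\Gamma^0(p)$. Let $G_1$ be its trace to $\Gamma_0(N')$. This is a sum of $p+1$ terms, among which are the $G((z+b)/p)$ for $b\bmod p$. By \eqref{eq:norms}, $G_1$ has mean $O_\eps(pN^\eps)$ and supremum $O(pN^4)$. Let
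\[ T_k\Phi(z)=\sum_{k_1k_2=k}\ \sum_{b\bmod k_2}\Phi\Bigl(\frac{k_1z+b}{k_2}\Bigr) \]
be the Hecke operator on $L^2(Y_0(N'))$. By \eqref{eq:mean} and positivity,
\[ \sum_{a\bmod q}G\Bigl(\frac{\tau+a}q\Bigr)\ll\int_{B(\tau)}T_kG_1\,d\mathrm{vol}. \]
On constants, $T_k$ has eigenvalue at most $2k$. On their orthogonal complement it has norm at most $d(k)k^{1/2+7/64}\ll k^{2/3}$, by the bound of Kim and Sarnak \cite{KS}. The map $B(\tau)\to Y_0(N')$ has fibres of size $O(N^{1/2})$, and $Y_0(N')$ has volume $O(N^2)$. By Cauchy--Schwarz, the integral is $\ll_\eps qN^\eps+pN^6q^{2/3}$. This is $O_\eps(qP^\eps)$ when $A$ is large.
\end{proof}

We also need the functional equation. For a unit $a$ put $a^*=-1/(N'a)$, and represent both by integers modulo $q$. The matrix
\[ \begin{pmatrix}N'a^*&-(N'aa^*+1)/q\\N'q&-N'a\end{pmatrix} \]
has determinant $N'$ and represents an Atkin--Lehner involution. So it acts on $f$ by a sign $w$ that does not depend on $a$. It sends $a/q+iy$ to $a^*/q+iy^*$, where $y^*=1/(N'q^2y)$. Integrating $f$ along the vertical line gives
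\[ F(a/q)=F(a/q+iy)-wF(a^*/q+iy^*). \]

For a function $\Phi$ on $\Z_p^\times$, let $\Phi^\circ(a)$ be $\Phi(a)$ minus the mean of $\Phi$ on $a+(q/p)\Z_p$. This is an orthogonal projection on $L^2(\Z_p^\times)$, and it commutes with $a\mapsto a^*$. Applied to $f(a/q+iy)$ or $F(a/q+iy)$, it deletes the Fourier terms with $p\mid m$. Let $f^\circ$ and $F^\circ$ be the series that remain. Then $f^\circ$ is a cusp form on $\Gamma_0(Np^2)$, and $g=(\im z)f^\circ$ is $O(N^2)$ by \eqref{eq:norms}. Summing the functional equation over $\mu_{p-1}$, we obtain
\begin{equation}\label{eq:afe}
S_n^\circ(a)=\Sigma_y(a)-w\,\Sigma_{y^*}(a^*),\qquad\text{where}\quad\Sigma_y(a)=\sum_{\eta\in\mu_{p-1}}F^\circ(\eta a/q+iy).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:moments}(1)]
Taking $y=y^*=y_0$ in \eqref{eq:afe} gives $\E D^2=2\|S_n^\circ\|_2^2\le8\|\Sigma_{y_0}\|_2^2$. Now
\[ F^\circ(x+iy_0)=2\pi\int_{y_0}^{\log p}g(x+iy)\frac{dy}y+O(1/p). \]
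Put $\rho_y(\eta)=\E_a\,g(a/q+iy)\overline{g(\eta a/q+iy)}$. By Minkowski's inequality,
\begin{equation}\label{eq:mink}
\|\Sigma_{y_0}\|_2\ll1+\int_{y_0}^{\log p}\Bigl(p\sum_{\eta\in\mu_{p-1}}|\rho_y(\eta)|\Bigr)^{1/2}\frac{dy}y .
\end{equation}
For every $\eta$ we have $|\rho_y(\eta)|\le\rho_y(1)\le\E_aG(a/q+iy)\ll_\eps P^\eps$, by Lemma~\ref{lem:diag}. By Lemma~\ref{lem:nongeneric}, the $\eta$ that are not generic contribute $O_\eps(P^{3\eps})$ to the inner sum.

We claim that $\rho_y(\eta)\ll_\eps1/p$ for generic $\eta$. If $y\le q^{-9/10}$, then Proposition~\ref{prop:mix} applies with $Y=qy$ and $M=Np^2$, and gives $\rho_y(\eta)\ll N^4q^{-c}$. If $y\ge q^{-9/10}$, expand both Fourier series. The mean of $e((m-\eta m')a/q)$ vanishes unless $m\equiv\eta m'\pmod{q/p}$. This congruence has no solution with $1\le m,m'\le q^\kappa$. Applying \eqref{eq:lattice} to each larger dyadic range of $\max(m,m')$, we find
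\[ |\rho_y(\eta)|\le y^2\sum_{m\equiv\eta m'\ (q/p)}|a_ma_{m'}|e^{-2\pi(m+m')y}\ll_\eps P^\eps\Bigl(q^{-\kappa}+\frac p{qy}\Bigr). \]
In both cases the claim follows when $A$ is large.

The inner sum in \eqref{eq:mink} is thus $O_\eps(P^{3\eps})$. Hence $\E D^2\ll_\eps pP^{3\eps}(\log q)^2\ll_\eps pP^{4\eps}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}(2)]
For a positive integer $r$ put
\[ W(r)=\sum_{\eta\in\mu_{p-1}}\E_a\,e\bigl((r\eta-1)a/q\bigr). \]
Then $W(1)=1$ and $|W(r)|\le1$. Also $W(r)=0$ unless $r$ is congruent modulo $q/p$ to an element of $\mu_{p-1}$. Put $X=q^{\kappa/2}$ and
\[ I(k)=\sum_{m\le X}\frac{a_m}mW(mk). \]
We claim that for $k$ prime to $p$ and $v=1/k$,
\begin{equation}\label{eq:corr}
\E\,D\,e(-va/q)=I(k)+O(P^2q^{-\kappa/5}).
\end{equation}

The left side equals $\E_aS_n^\circ(a)e(-va/q)$. Apply \eqref{eq:afe} with $y=q^{-3/2}$, and use $a_m/m\ll m^{-2/5}$. The term $\Sigma_{y^*}$ gives rise to Kloosterman sums modulo $q$ with unit arguments, each of size at most $2q^{1/2}$. So it contributes
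\[ \ll pq^{-1/2}(y^*)^{-3/5}\le Pq^{-1/5}. \]
The term $\Sigma_y$ contributes $\sum_m(a_m/m)e^{-2\pi my}W(mk)$. This sum is supported on fewer than $p$ classes modulo $q/p$. In each class, the terms with $m>X$ add up to $O(X^{-2/5}+(p/q)y^{-3/5})$. For $m\le X$, dropping the exponential factor costs $O(X^2y)$. Since $\kappa\le1/10$, this proves \eqref{eq:corr}.

It remains to choose $k$ so that $I(k)$ is not too small. Let $(b_k)$ be the Dirichlet inverse of $(a_m)$. The Euler product shows that $|b_k|\le d(k)\sqrt k$. In the next sum, group the terms according to $r=mk$. Those with $1<r\le X$ cancel, and fewer than $p$ integers $r\le X^2$ have $W(r)\ne0$. Hence
\[ \sum_{k\le X}\frac{b_k}kI(k)=1+O(pX^{-2/5}). \]
Let $\mathcal K$ be the number of $k\le X$ with $I(k)\neq0$. When $A$ is large, some $k$ therefore has $|I(k)|\gg1/\mathcal K$.

If $I(k)\ne0$, then $k$ divides an integer $r\le q^\kappa$ with $W(r)\ne0$. In particular $p\nmid k$, and $\mathcal K\ll pq^{\kappa/10}$ with an absolute constant. So for large $A$, the error in \eqref{eq:corr} is at most $|I(k)|/2$ for our choice of $k$. Finally, distinct such integers $r$ are congruent modulo $q/p$ to distinct roots of unity, and none of these roots is generic. Lemma~\ref{lem:nongeneric} and the divisor bound give $\mathcal K\ll_\eps P^{3\eps}$.
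\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $v$ from Proposition~\ref{prop:moments}(2), and put
\[ K(a)=\sum_{\eta\in\mu_{p-1}}e(-\eta va/q). \]
Since $S_n$ is invariant under $\mu_{p-1}$, we have $|\E\,DK(a)|\gg_\eps pP^{-3\eps}$.

By orthogonality, $\E|K|^4$ is at most twice the number of solutions in $\mu_{p-1}$ of
\[ \eta_1+\eta_2\equiv\eta_3+\eta_4\pmod q . \]
Even modulo $p^2$, this congruence has only $O(p^{5/2})$ solutions. This is Heath-Brown and Konyagin's bound for the fourth moment of Heilbronn's exponential sum \cite{HBK}.

Let $D_0$ be the least absolute value of a nonzero difference of level $q$. One exists, because $\E\,DK\ne0$. Every difference satisfies $|D|^{4/3}\le D_0^{-2/3}D^2$. By H\"older's inequality and Proposition~\ref{prop:moments}(1),
\[ pP^{-3\eps}\ll_\eps(\E|D|^{4/3})^{3/4}(\E|K|^4)^{1/4}\ll_\eps D_0^{-1/2}\,(pP^{4\eps})^{3/4}\,p^{5/8}. \]
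Thus $D_0\ll_\eps p^{3/4}P^{12\eps}$. Replacing $\eps$ by $\eps/12$ gives the bound. All the constants used along the way are effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
The theorem follows from Propositions~\ref{prop:kato} and~\ref{prop:suff}, Theorem~\ref{thm:small}, and the bound $N\le H(E)$.

For the corollary we may assume that $p>163$, so that $E[p]$ is irreducible \cite{Ma78}. If $\mu_p(E)\ge r+1$, the theorem gives $p^{r+1/4-\eps'}\ll_{\eps'}H(E)^{1/12+\eps'}$ for every $\eps'>0$. This proves the first assertion. If $p\ge H(E)^{1/3+\eps}$ and $\mu_p(E)>0$, then
\[ H(E)^{1/3+\eps}\le p<C(0,\eps/2)H(E)^{1/3+\eps/2}, \]
which bounds both $H(E)$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Let $p\ge5$ be supersingular, so that $a_p=0$, and let $L_p^\pm\in\Lambda$ be Pollack's signed $p$-adic $L$-functions. By \cite[Proposition 6.18]{Po}, the Mazur--Tate element with coefficients $S_n(a)/\Omega_E$ is the image of a $\Lambda$-multiple of $L_p^+$ or of $L_p^-$, according to the parity of $n$. So if $p$ divides one of these functions, then $p$ divides $D/\Omega_E$ for all differences $D$ whose level has the corresponding parity.

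The range in Theorem~\ref{thm:small} contains exponents $n$ of both parities. The proof of Proposition~\ref{prop:suff} then gives $p\ll_{\eps'}p^{3/4}P^{\eps'}H(E)^{1/12}$ for every $\eps'>0$. This is impossible if $C'(\eps)$ is large. So neither $L_p^+$ nor $L_p^-$ is divisible by $p$.

If $E$ has CM, the signed main conjectures \cite{PR} now give the result. If not, the mod $p$ representation is surjective once $p$ exceeds a constant times a fixed power of $\log 2H(E)$, by \cite{MW}. This holds in our range, and it implies that the $p$-adic representation is surjective. Kobayashi's theorem \cite[Theorem 4.1]{Ko} then says that the characteristic ideal of each signed dual Selmer group divides the corresponding signed $L$-function.

Conjecture A asserts that the dual fine Selmer group is finitely generated over $\Z_p$. That group is a quotient of a signed dual Selmer group if $p$ is supersingular, and of the dual Selmer group if $p$ is ordinary. By the above and Corollary~\ref{cor}, these are torsion $\Lambda$-modules with $\mu=0$. They are therefore finitely generated over $\Z_p$.
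\end{proof}

\end{document}
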